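\documentclass[12pt,notitlepage]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathpazo}
\usepackage{natbib}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Improving random serial dictatorship with multi-seat schools}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper asks when a strategy-proof mechanism can stochastically dominate Random Serial Dictatorship (RSD) if all schools are acceptable. We settle the question for markets in which every school has at least two seats: RSD is dominated if and only if it is ordinally inefficient at some profile. The improvement is achieved by a Smoothed Serial Dictatorship, which is anonymous, ex post efficient and boundedly invariant. It works even when there are exactly as many seats as students. For balanced markets with single-seat schools, where the question remains open in general, we prove that no improvement can be confined to three students.
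\end{abstract}

\section{Introduction}\label{Sec_intro}

School places, dormitory beds and course seats are often allocated by lottery. Under the most familiar procedure, Random Serial Dictatorship (henceforth, RSD), students are put in a random order, and each takes her favorite school among those with a free seat. RSD treats students symmetrically, never produces an inefficient assignment, and gives nobody a reason to lie. However, \cite{BM01} showed that its lotteries can be inefficient: students may all gain by trading probability shares. This loss vanishes as capacities grow \citep{CK10}, but in a given market it is natural to ask whether it is the price of good incentives. The question goes back to \cite{Z90}. Is there a strategy-proof mechanism that gives every student a lottery at least as good as RSD does at every profile, and sometimes a better one?

The known positive answers rely on unassigned students or unfilled seats. \cite{E14} found an improvement when students may prefer to stay unassigned. With $n$ students, $m$ single-seat schools and no unacceptable school, \cite{BH26} found one when $4\leq n<m$ or $n\geq m+2\geq4$. \cite{CP26} (henceforth, CP) covered all markets with $n>m\geq3$ by correlating the last free seat with the identity of its recipient. Their construction needs a student who may end up with nothing.

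For single-seat markets with $n=m$, the known answers are negative. \cite{BE25} proved that RSD is not dominated by any strategy-proof mechanism that satisfies a condition called bounded invariance. Without that condition, CP proved by computer that RSD is undominated when $n=m=5$. They also showed that, for any $n=m$, an improvement cannot be confined to a fixed pair of students.

Real schools have many seats, and the results for single seats do not cover them. In this paper, we settle the question for all markets in which every school has at least two seats. We show that RSD is dominated by a strategy-proof mechanism if and only if it is ordinally inefficient at some profile, and we list the markets in which this happens. They include every \textbf{balanced} market, that is, one with as many seats as students, that has three or more schools. In such a market RSD fills every seat and assigns every student. To our knowledge, this case had not been resolved.

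The improvement is obtained by a \textbf{Smoothed Serial Dictatorship} (henceforth, SSD). Like the mechanism of CP, it changes how the random draws inside RSD are coupled. Unlike theirs, it does not consult the students who are to benefit. It reorders some earlier students so that their own lotteries stay the same while the seats they leave behind become more varied. SSD is anonymous, ex post efficient and boundedly invariant. Thus the theorem of \cite{BE25} does not extend to schools with several seats.

We then ask how many multi-seat schools a balanced market needs. Two are enough, apart from two families of small markets in which we prove that RSD is undominated. We do not settle balanced markets with at most one multi-seat school. For the single-seat case, we extend the pair result of CP: an improvement on RSD, or on any other ex post efficient and strategy-proof mechanism, cannot be confined to three students. By contrast, each smoothing in SSD affects at most two.

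The paper proceeds as follows. Section \ref{Sec_M} sets up the model. Section \ref{Sec_multi} presents SSD, the classification, and an application to balanced markets. Section \ref{Sec_single} studies single-seat schools. Proofs that do not appear in the text are collected in the Appendix.

\section{Model}\label{Sec_M}

There is a set $I$ of $n$ students and a set $S$ of $m\geq2$ schools. School $s$ has $q_s\geq1$ seats. Let $Q\equiv\sum_s q_s$, and let $\underline{Q}$ be the sum of the two smallest capacities. Each student $i$ has a strict ranking $\succ_i$ of $S$ and prefers every school to being unassigned, which we denote by $\emptyset$. A set $U\subseteq S$ is an \textbf{upper set} of $\succ_i$ if $i$ ranks every school in $U$ above every school outside it.

An \textbf{assignment} gives each student a school or $\emptyset$ and respects the capacities. A \textbf{mechanism} $\varphi$ maps each profile $\succ$ to a lottery over assignments. We write $\varphi_i(\succ)(U)$ for the probability that $i$ gets a school in $U$. In the \textbf{serial dictatorship} for a given order, each student in turn takes her favorite school with a free seat, or $\emptyset$ if there is none. RSD draws the order uniformly.

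\subsection{Efficiency and incentive concepts}\label{Sec_concepts}

One lottery is \textbf{at least as good} as another for student $i$ if it gives weakly higher probability to every upper set of $\succ_i$. A lottery over assignments is \textbf{ordinally efficient} if no other lottery is at least as good for all students and changes some student's probabilities.

\begin{definition}\label{Def_dom}
\normalfont
\begin{description}
\item[(i)] A mechanism $\varphi$ \textbf{weakly dominates} $\psi$ if $\varphi_i(\succ)$ is at least as good as $\psi_i(\succ)$ for every student $i$ and profile $\succ$.
\item[(ii)] It \textbf{dominates} $\psi$ if, in addition, $\varphi_i(\succ)\neq\psi_i(\succ)$ for some $i$ and $\succ$.
\end{description}
\end{definition}

A mechanism is \textbf{strategy-proof} if, whatever the others report, the truth gives each student a lottery at least as good as any other report does. It is \textbf{ex post efficient} if it selects only Pareto efficient assignments, and \textbf{anonymous} if renaming the students renames their lotteries. It is \textbf{boundedly invariant} if no student's probability of a school $s$ changes when one student alters her ranking strictly below $s$. Every serial dictatorship is strategy-proof and Pareto efficient.

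We use a standard consequence of strategy-proofness (see, e.g., Lemma 2 of CP). If $U$ is an upper set of two rankings of student $i$, then both give her the same probability of $U$, since otherwise she would gain by reporting one in place of the other. Hence, when $\varphi$ and $\psi$ are strategy-proof, her \textbf{gain}
\begin{equation}\label{eq_gain}
g_i(U,\succ_{-i})\equiv\varphi_i(\succ)(U)-\psi_i(\succ)(U)
\end{equation}
is the same for all rankings $\succ_i$ that have $U$ as an upper set. If $\varphi$ weakly dominates $\psi$, all gains are nonnegative. In a balanced market with $\psi$ ex post efficient, both mechanisms then assign every student and fill every seat, so the changes in the probabilities of each school sum to zero.

\subsection{Markets without inefficiency}\label{Sec_small}

RSD cannot be dominated if it is always ordinally efficient. This is the case when there are few students.

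\begin{proposition}\label{prop_eff}
\normalfont
RSD is ordinally efficient at every profile if $n\leq\underline{Q}$, or if $m=2$ and $n=Q+1$.
\end{proposition}

In the first case, at most one school can ever turn a student away. In the second case, the two schools cannot both be the first choice of more students than they can seat. Either way, there is no cycle along which to trade. The proof uses the acyclicity argument of \cite{BM01}, in the form for capacities given by \cite{KM10}.

\section{Multi-seat schools}\label{Sec_multi}

In this section, we show that when every school has at least two seats, RSD is dominated in all markets that Proposition \ref{prop_eff} leaves out.

\subsection{Smoothing the last seats}\label{Sec_smooth}

Consider three schools $a$, $b$ and $c$ with two seats each, and six students with the rankings
\begin{equation}\label{exam_six}
\begin{aligned}
&\text{Alice, Amir}: c\succ a\succ b, &\qquad &\text{Uma}: a\succ b\succ c,\\
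&\text{Bella, Boris}: c\succ b\succ a, &\qquad &\text{Victor}: b\succ a\succ c.
\end{aligned}
\end{equation}
Suppose Uma and Victor choose last. The first two students take $c$, and the next two take their second choices. If Bella and Boris come first, both remaining seats are at $b$. If Alice and Amir come first, both are at $a$. A fair draw between these orders gives Uma and Victor their first choices with probability $1/2$.

Suppose instead that a fair draw decides whether Alice and Boris or Bella and Amir come first. Each of the four still gets $c$ with probability $1/2$ and her second choice otherwise. But now one seat at $a$ and one at $b$ always remain, so Uma and Victor get their first choices for sure. Had they agreed about $a$ and $b$, a random order between them would have left their lotteries unchanged. The mechanism can therefore make this switch without looking at their reports.

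We now describe the switch in general. A \textbf{plan} has $n$ roles: four \textbf{pivots} $A_1,A_2,B_1,B_2$, one or two \textbf{finishers}, some \textbf{fillers}, each with a target school, and some \textbf{spectators}. It specifies a test on the reports and four orders $\pi^1,\ldots,\pi^4$ of the roles. These orders differ only in the sequence of the pivots:
\begin{equation}\label{eq_seq}
\pi^1: B_1B_2A_1A_2,\qquad \pi^2: A_1A_2B_1B_2,\qquad \pi^3: A_1B_2B_1A_2,\qquad \pi^4: B_1A_2A_1B_2.
\end{equation}
We call the first two pivots of a sequence \emph{early} and the other two \emph{late}. Each pivot is early in exactly one of $\pi^1,\pi^2$ and in exactly one of $\pi^3,\pi^4$.

\begin{definition}\label{Def_plan}
\normalfont
\begin{description}
\item[Plan I.] Suppose $n\geq Q$, two schools $a$ and $b$ have at least two seats each, and the other schools have at least two seats in total. Set aside two seats at $a$, two at $b$, and two further seats at schools $c_1,c_2\notin\{a,b\}$, where $c_1=c_2$ is allowed. There is one filler for each of the other $Q-6$ seats. There are two finishers and $n-Q$ spectators. The fillers choose first, followed by the pivots, the finishers and the spectators. The test is passed if every filler ranks her target first, each $A_j$ ranks $c_j$ first and $a$ second, and each $B_j$ ranks $c_j$ first and $b$ second.

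\item[Plan II.] Suppose $m\geq3$, every school has at least two seats, and $\underline{Q}<n<Q$. Let $a$ and $c$ be two schools with $q_a+q_c=\underline{Q}$, let $b$ be a third, and put $c_1=c_2=c$. There is one finisher and no spectator. The targets of the $n-5$ fillers respect the capacities and leave exactly two seats at $a$, exactly two at $c$, and at least two at $b$. This is possible because $\underline{Q}-4\leq n-5\leq Q-6$. The orders and the test are as in Plan I.

\item[Plan III.] Suppose $S=\{a,b\}$, both schools have at least two seats, and $n\geq Q+2$. The targets of the $Q-4$ fillers leave two seats at each school. There are two finishers and $n-Q-2$ spectators. The fillers choose first, followed by the early pivots, the finishers, the late pivots and the spectators. The test is passed if every filler ranks her target first, each $A_j$ ranks $a$ first, and each $B_j$ ranks $b$ first.
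\end{description}
\end{definition}

No test depends on a finisher's report. The next lemma says that every plan behaves as the market (\ref{exam_six}) does.

\begin{lemma}\label{lma_plan}
\normalfont
Suppose the test is passed, and that two finishers, if there are two, choose in a uniformly random order. Replace a fair draw between $\pi^1$ and $\pi^2$ by a fair draw between $\pi^3$ and $\pi^4$.
\begin{description}
\item[(i)] Every student who is not a finisher keeps her lottery.
\item[(ii)] Every finisher gets a lottery that is at least as good. For some rankings of the finishers, it is different.
\item[(iii)] In Plans I and II, no finisher gets $c_1$ or $c_2$ under any of the four orders.
\end{description}
\end{lemma}

\subsection{A Smoothed Serial Dictatorship mechanism}\label{Sec_SSD}

Fix a plan that applies to the market. The SSD mechanism proceeds as follows.

\begin{description}
\item[Step 1.] Assign the students to the roles by a uniformly random bijection. Independently, draw $k\in\{1,2\}$ uniformly.
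\item[Step 2.] Check whether the reports pass the test.
\item[Step 3.] Run the serial dictatorship for $\pi^{k+2}$ if they do, and for $\pi^k$ if they do not.
\end{description}

If Step 3 always used $\pi^k$, the students would be ordered uniformly and the mechanism would be RSD.

\begin{lemma}\label{lma_SSD}
\normalfont
SSD is anonymous, ex post efficient, strategy-proof and boundedly invariant, and it dominates RSD.
\end{lemma}

Strategy-proofness may be surprising, since the order now depends on the reports. However, those who can affect the test are exactly as well off whichever pair of orders is used, and those who care about the test cannot affect it.

Proposition \ref{prop_eff} and Lemma \ref{lma_SSD} yield our main result.

\begin{theorem}\label{thm_multi}
\normalfont
In a market in which every school has at least two seats, the following four statements are equivalent.
\begin{description}
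\item[(i)] RSD is ordinally inefficient at some profile.
\item[(ii)] Either $m\geq3$ and $n>\underline{Q}$, or $m=2$ and $n\geq Q+2$.
\item[(iii)] RSD is dominated by an anonymous, ex post efficient, strategy-proof and boundedly invariant mechanism.
\item[(iv)] RSD is dominated by a strategy-proof mechanism.
\end{description}
\end{theorem}

Proposition \ref{prop_eff} gives (i)$\Rightarrow$(ii), because $\underline{Q}=Q$ when $m=2$. Under (ii), Plan I applies if $m\geq3$ and $n\geq Q$, Plan II applies if $m\geq3$ and $n<Q$, and Plan III applies if $m=2$. Hence Lemma \ref{lma_SSD} gives (ii)$\Rightarrow$(iii). The implications (iii)$\Rightarrow$(iv)$\Rightarrow$(i) follow from the definitions.

\subsection{Application: Balanced markets}\label{Sec_balanced}

Plan I needs only two multi-seat schools. This lets us classify all balanced markets that have two such schools, whatever the other capacities are.

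\begin{theorem}\label{thm_balanced}
\normalfont
Consider a balanced market in which schools $a$ and $b$ have at least two seats each. RSD is dominated by a strategy-proof mechanism if and only if $Q\geq q_a+q_b+2$. In that case, the dominating mechanism can be chosen anonymous, ex post efficient and boundedly invariant.
\end{theorem}

The theorem has two exceptional families. If $a$ and $b$ are the only schools, RSD is ordinally efficient. If there is one more school $c$ with a single seat, RSD is undominated although it can be inefficient. To see the inefficiency, let $q_a+1$ students rank $a\succ c\succ b$ and let the other $q_b$ students rank $c\succ a\succ b$. A student of the first kind sometimes gets $c$, and a student of the second kind sometimes gets $a$, so they would like to trade. A strategy-proof mechanism cannot make this trade. It would have to go on trading $c$ after the buyers move $c$ to the top and the sellers move it to the bottom, and at that point the sellers never hold $c$.

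\section{Single-seat schools}\label{Sec_single}

In this section, every school has one seat and $n=m$. We show that an improvement of the kind made by SSD is then impossible, even with a third student to help. We first isolate the properties of the gains (\ref{eq_gain}) that the argument uses.

\begin{definition}\label{Def_system}
\normalfont
Let $K$ be a set of students who rank a set $H$ of schools.
\begin{description}
\item[(i)] A \textbf{gain system} consists of numbers $g_i(U,\succ_{-i})\geq0$, for $i\in K$ and $U\subseteq H$, that vanish when $U$ is empty or equal to $H$ and satisfy the following balance condition. At a given profile, let $D_i(s)\equiv g_i(A\cup\{s\},\succ_{-i})-g_i(A,\succ_{-i})$, where $A$ is the set of schools that $i$ ranks above $s$. Then $\sum_{i\in K}D_i(s)=0$ for every profile and school $s$.
\item[(ii)] A set $U$ is \textbf{covered} for $i$ at $\succ_{-i}$ if every school outside $U$ is ranked first by another member of $K$. A gain system is \textbf{tight} if all gains on covered sets are zero.
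\end{description}
\end{definition}

Here $D_i(s)$ is the change in student $i$'s probability of school $s$. Tightness reflects the single seats: if $U$ is a covered upper set, every efficient assignment already gives $i$ a school in $U$, so there is nothing left to gain.

\begin{lemma}\label{lma_two}
\normalfont
Consider a nonzero gain system for two students. For each of them, say $i$, there are a school $z$ and a ranking $\succ_j$ of the other student with $z$ first such that $g_i(H\setminus\{z\},\succ_j)>0$.
\end{lemma}

In particular, a tight gain system for two students is zero, which gives the pair result of CP (their Proposition 4). We need the sharper form above, in which either student can be chosen as the one who gains. The proof minimizes the disagreement between two rankings; \cite{BH26} also argue by induction on disagreement.

\begin{lemma}\label{lma_three}
\normalfont
Every tight gain system for three students is zero.
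\end{lemma}

To see the main step, suppose two students rank a school $c$ last and the third has a gain. We show that she can then obtain some probability of $c$ from one of the others, say student 1. The amount that student 1 gives up does not depend on how she ranks the remaining schools. We are therefore free to choose her ranking, and we use this freedom to bring all three students so close to agreement that no feasible trade remains.

Lemmas \ref{lma_two} and \ref{lma_three} lead to the following result.

\begin{theorem}\label{thm_three}
\normalfont
In a balanced market with single-seat schools, let $\psi$ be ex post efficient and strategy-proof, and let $\varphi$ be a strategy-proof mechanism that weakly dominates $\psi$. Fix a set $K$ of at most three students and the rankings of all other students. If $\varphi$ and $\psi$ give the students outside $K$ the same lotteries for all rankings of $K$, then they also give the students in $K$ the same lotteries for all rankings of $K$.
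\end{theorem}

Theorem \ref{thm_three} holds for every market size and does not assume bounded invariance. It does not rule out an improvement that involves four or more students. We conjecture that Lemma \ref{lma_three} holds for any number of students. This would imply that RSD is undominated in every balanced market with single-seat schools.

\section{Appendix}

\subsection{Omitted proofs}

\begin{proof}[Proof of Proposition \ref{prop_eff}]
Fix a profile, and let $x_i$ be student $i$'s lottery under RSD. For $s\in S$ and $t\in S\cup\{\emptyset\}$, write $s\rhd t$ if some student prefers $s$ to $t$ and gets $t$ with positive probability. We claim that $\rhd$ is acyclic, and that $s$ is filled under every order whenever $s\rhd t$ for some $t$.

Suppose $n\leq\underline{Q}$. At most $n-1$ seats are taken before any student's turn, so at most one school is full at that time. If $s\rhd t$, then under some order $s$ is full at the turn of a student who does not get her first choice. Since no other school is full, her first choice is $s$. The $q_s$ students who took $s$ did so when no school was full, so they also rank it first. Thus more than $q_s$ students rank $s$ first, and $s$ is filled under every order. Two such schools would require $n\geq\underline{Q}+2$. Hence at most one school has an outgoing arc, and the claim holds.

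Suppose $S=\{a,b\}$ and $n=Q+1$. Every seat is always filled. If $a\rhd b$, then under some order $a$ fills while $b$ has a free seat, and a further student who prefers $a$ takes $b$. So at least $q_a+1$ students prefer $a$. Likewise, $b\rhd a$ implies that at least $q_b+1$ students prefer $b$. Both cannot hold, and the claim follows.

Let $p(t)$ be the length of the longest $\rhd$-path starting at $t$, so that $p(\emptyset)=0$. Then $s\rhd t$ implies $p(s)>p(t)$, and every school with $p(s)>0$ is always filled. Suppose a feasible $y\neq x$ is at least as good for every student. Each $y_i$ arises from $x_i$ by moving probability from outcomes in the support of $x_i$ to outcomes that $i$ prefers, and every such move raises the expectation of $p$. Therefore
\[
\sum_i\sum_s p(s)y_i(s)>\sum_i\sum_s p(s)x_i(s)=\sum_s p(s)q_s,
\]
which contradicts the capacities.
\end{proof}

\bigskip

\begin{proof}[Proof of Lemma \ref{lma_plan}]
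Under all four orders, each filler gets her target and each spectator gets $\emptyset$. In Plans I and II, the early pivots have one index $j=1$ and one index $j=2$, so they take the two remaining seats at $c_1$ and $c_2$. These schools are then full, which proves (iii). A late $A_j$ gets $a$, and a late $B_j$ gets $b$. In Plan III, the early pivots get their first choices, the finishers take the last two seats, and the late pivots get $\emptyset$. In every plan, then, a pivot's outcome depends only on whether she is early or late. She is early with probability $1/2$ under both draws. This proves (i).

In Plans I and III, the finishers find two seats. Under one of $\pi^1,\pi^2$ both are at $a$, and under the other both are at $b$. So each finisher gets each of these schools with probability $1/2$. Under $\pi^3$ and $\pi^4$ there is one seat at each school. A finisher then gets the one she prefers with probability $1/2$ if the two finishers agree about $a$ and $b$, and with probability $1$ if they disagree.

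In Plan II, let $T$ be the set of schools other than $a$ and $c$ that have a free seat after the fillers have chosen. The finisher chooses from $T$ under $\pi^1$ and from a subset of $T\cup\{a\}$ under $\pi^2$. Under $\pi^3$ and $\pi^4$ the pivots take only one seat at $a$ and one at $b$, so she chooses from all of $T\cup\{a\}$. She is therefore at least as well off, and strictly better off if she ranks $a$ first. This proves (ii).
\end{proof}

\bigskip

\begin{proof}[Proof of Lemma \ref{lma_SSD}]
SSD is anonymous because the bijection is uniform. It is ex post efficient because it always runs a serial dictatorship.

Condition on the bijection up to an exchange of the two finishers, if there are two. This event does not depend on the reports. Given the event, the finishers choose in a uniformly random order, and the result of the test is determined by the reports of the other students. Let the \emph{baseline} be the conditional mechanism that always uses $\pi^k$. The baselines average to RSD.

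\emph{Dominance.} If the test fails, SSD coincides with the baseline. If it is passed, Lemma \ref{lma_plan} shows that SSD is at least as good for every student. Averaging over the events, SSD weakly dominates RSD. For a given event, some profile passes the test and gives a finisher a strict improvement. Hence SSD dominates RSD.

\emph{Strategy-proofness.} By Lemma \ref{lma_plan}(i), a student who is not a finisher gets her baseline lottery at every profile, and the baseline is a fixed lottery over serial dictatorships. A finisher cannot affect the test, so she too faces a fixed lottery over serial dictatorships. In both cases the truth is at least as good as any other report, and this is preserved by averaging.

\emph{Bounded invariance.} Let student $i$ alter her ranking strictly below $s$. Under a fixed order, this does not change who gets $s$. Indeed, if a school that $i$ ranks weakly above $s$ is free at her turn, the whole run is unchanged; otherwise $s$ was filled before her turn. So, for a given event, the conditional probabilities of $s$ are unchanged whenever the result of the test is unchanged.

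The test depends only on first choices and, in Plans I and II, on the pivots' second choices. Its result can therefore change only in these two plans, and only if $i$ is a pivot with index $j$ who ranks $s=c_j$ first. In that case, parts (i) and (iii) of Lemma \ref{lma_plan} show that SSD and the baseline give the same probabilities of $s$ at both profiles. The baseline's probabilities of $s$ are unchanged, so those of SSD are unchanged as well.
\end{proof}

\bigskip

\begin{proof}[Proof of Theorem \ref{thm_balanced}]
If $Q\geq q_a+q_b+2$, apply Lemma \ref{lma_SSD} with Plan I. If $Q=q_a+q_b$, apply Proposition \ref{prop_eff}. It remains to consider $S=\{a,b,c\}$ with $q_c=1$. Suppose a strategy-proof $\varphi$ dominates RSD. Call a student \emph{affected} at a profile if her two lotteries differ. Among the profiles with an affected student, choose one at which the most students rank $c$ first or last.

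An affected student has a positive gain on some upper set $U$. She can move $c$ to the top if $c\in U$, and to the bottom otherwise. This keeps $U$ an upper set, so she remains affected. By our choice of profile, every affected student therefore ranks $c$ first or last.

By dominance, a student who ranks $c$ first cannot lose probability of $c$, and a student who ranks it last cannot gain any. So if some probability of $c$ changes, a student who ranks $c$ first gains, and a student who ranks it last loses. The latter must get $c$ under some order. She takes $c$ only when all other seats are gone, that is, when she chooses last. But then the former would already have taken $c$. Hence no probability of $c$ changes.

Every affected student thus shifts probability between $a$ and $b$, toward the school she prefers. Since the changes sum to zero, RSD sometimes gives $b$ to a student who prefers $a$ to $b$, and sometimes gives $a$ to a student who prefers $b$ to $a$. In the first event, $q_a$ other students have taken $a$ while $b$ had a free seat. So at least $q_a+1$ students prefer $a$ to $b$. Likewise, at least $q_b+1$ students prefer $b$ to $a$. This contradicts $n=q_a+q_b+1$.
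\end{proof}

\bigskip

The remaining proofs concern gain systems. We write $D_i(U)\equiv\sum_{s\in U}D_i(s)$, and we list rankings from best to worst. A set $U$ is \emph{positive} for $i$ if $g_i(U,\succ_{-i})>0$. Student $i$ \emph{receives} $s$ if $D_i(s)>0$ and \emph{gives} $s$ if $D_i(s)<0$. A profile is \emph{active} if some $D_i$ is nonzero. The following four observations follow directly from Definition \ref{Def_system}.

\begin{description}
\item[(O1)] If $U$ is an upper set of $\succ_i$, then $D_i(U)=g_i(U,\succ_{-i})\geq0$. Thus $D_i$ is nonzero if and only if $i$ has a positive upper set. A student with a positive set makes the profile active by ranking that set on top, in any way.

\item[(O2)] If $i$ gives $s$, the set of schools above $s$ is positive. If she receives $s$, that set together with $s$ is positive. Nobody gives her first choice or receives her last choice. In a tight system, nobody gives her last choice if another student ranks it first.

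\item[(O3)] If $W$ is a minimal positive set for $i$ and $s\in W$, then $i$ receives $s$ when she ranks $W$ on top with $s$ last in $W$.

\item[(O4)] Let $K'\subseteq K$ and $c\in H$. Fix the rankings of the students outside $K'$. Require some members of $K'$ to rank $c$ first and the others to rank it last. Suppose that, at all such profiles, $D_j=0$ for $j\notin K'$ and $D_i(c)=0$ for $i\in K'$. Then we can \emph{delete} $c$ to obtain a gain system for $K'$ on $H\setminus\{c\}$ with the same numbers $D_i(s)$. The new gain on $U$ is the old gain on $U\cup\{c\}$ for a student who ranks $c$ first, and the old gain on $U$ for a student who ranks it last.
\end{description}

\begin{proof}[Proof of Lemma \ref{lma_two}]
Choose an active profile at which the two rankings disagree on the fewest pairs. The rankings differ, since on a common upper set the two gains are nonnegative and sum to zero. Since $D_1=-D_2\neq0$, both students have a positive upper set.

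Let $U$ be a positive upper set of student 1. Her ranking agrees with $\succ_2$ within $U$ and within $H\setminus U$, since otherwise she could reorder these blocks and reduce the disagreement at an active profile. So exactly one pair of schools that are consecutive in $\succ_1$ is reversed in $\succ_2$. It consists of her last school $x$ in $U$ and her first school $y$ outside $U$. This determines $U$, so she has no other positive upper set. Hence she receives only $x$ and gives only $y$.

By the same argument, student 2 receives one school and gives the next one in her ranking. By balance, these are $y$ and $x$. So $y$ is immediately above $x$ in $\succ_2$. Since $x$ is the $\succ_2$-worst school in $U$ and $y$ is the $\succ_2$-best school outside $U$, there are ordered lists $A$ and $B$ with
\[
\succ_1=(A,x,y,B)\qquad\text{and}\qquad\succ_2=(A,y,x,B).
\]
The set $A\cup\{y\}$ is positive for student 2.

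Let student 2 change her ranking to $\succ_2'=(y,A,x,B)$. Then $D_1(A\cup\{y\})=-D_2(A\cup\{y\})<0$ and $D_1(A)\geq0$. So student 1 gives $y$, and $A\cup\{x\}$ is positive for her at $\succ_2'$.

Now let student 1 change her ranking to $(A,x,B,y)$. Then $D_1(A\cup\{x\})>0$, while $D_1(A\cup\{x,y\})=-D_2(A\cup\{x,y\})\leq0$. So she still gives $y$, which is now her last choice. That is, $g_1(H\setminus\{y\},\succ_2')>0$, and $\succ_2'$ ranks $y$ first. The argument for student 2 is symmetric.
\end{proof}

\bigskip

\begin{proof}[Proof of Lemma \ref{lma_three}]
Suppose there is a nonzero tight gain system for three students, and choose one with $|H|$ as small as possible. We proceed in four steps.

\medskip
\noindent\emph{Step 1: No profile at which all three students rank the same school $c$ last is active.}

At such profiles nobody receives $c$, so by balance nobody gives it. Delete $c$ as in (O4). We show that the resulting system is tight. Suppose $U\subseteq H\setminus\{c\}$ is positive for $i$ and covered in that system. Then $U\cup\{c\}$ is covered in the original system and has zero gain. If $i$ ranks $U$ on top and $c$ next, she therefore gives $c$. But the others rank $c$ last and cannot receive it, a contradiction. So the smaller system is tight, and it is zero by the choice of $H$.

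\medskip
\noindent\emph{Step 2: For every school $c$, there is an active profile at which two students rank $c$ last.}

Suppose not. Take an active profile at which the set $L$ of students who rank $c$ last is as large as possible, so that $|L|\leq1$. Whenever the members of $L$ rank $c$ last, every positive set of a student outside $L$ contains $c$. Otherwise she could rank that set on top and $c$ last, and enlarge $L$.

If $L$ is empty, nobody ever gives $c$, by (O2). But some student has a minimal positive set, and it contains $c$. By (O3) she can receive $c$, which contradicts balance.

So let $L=\{1\}$. By balance, some student other than 1, say 2, has a positive set at the chosen profile. Keep $\succ_3$ fixed, and consider the profiles at which 1 ranks $c$ last and 2 ranks $c$ first. One of them is active, since the positive set of student 2 contains $c$. At these profiles neither 1 nor 2 can give $c$, by (O2). Student 3 has no positive set at them, since otherwise she could receive $c$ by (O3). Hence $D_3=0$ and $D_1(c)=D_2(c)=0$.

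Deleting $c$ gives a nonzero gain system for students 1 and 2. By Lemma \ref{lma_two}, there are a school $z\neq c$ and a ranking of student 1 with $z$ first at which $H\setminus\{c,z\}$ is positive for student 2 in that system. In the original system, this means that $H\setminus\{z\}$ is positive for student 2. This contradicts tightness.

\medskip
\noindent\emph{Step 3: If two students rank the same school $c$ last, the third has no positive set.}

Suppose students 1 and 2 rank $c$ last and student 3 has a positive set. By Step 1, every such set contains $c$. Choose one, $W$, of the smallest size over all pairs $(\succ_1,\succ_2)$ with $c$ last. Put $V\equiv W\setminus\{c\}$, and let $\succ_3^0$ rank $V$ on top and $c$ next. For all $\succ_1$ and $\succ_2$ with $c$ last, the balance condition for $c$ reads
\begin{equation}\label{eq_column}
g_3(W,\succ_1,\succ_2)=g_1(H\setminus\{c\},\succ_2,\succ_3^0)+g_2(H\setminus\{c\},\succ_1,\succ_3^0).
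\end{equation}
The left side is positive for some pair. So $V$ is nonempty, since otherwise both terms on the right would vanish by tightness. Exchanging the names of students 1 and 2 if necessary, fix $\succ_2$ such that the first term on the right is positive. That term does not depend on $\succ_1$. Hence $W$ is positive for student 3 at $(\succ_1,\succ_2)$ for \emph{every} $\succ_1$ with $c$ last.

Let $z$ be the $\succ_2$-worst school in $V$. Let $X$ list $V\setminus\{z\}$ and let $Y$ list $H\setminus W$, both in the order of $\succ_2$. Put
\[
\succ_1=(z,X,Y,c)\qquad\text{and}\qquad\succ_3=(c,X,z,Y).
\]
By the minimality of $W$, student 3 receives $z$ at $(\succ_1,\succ_2,\succ_3)$. Student 1 cannot give $z$, so student 2 does. Hence the set $U$ of schools above $z$ in $\succ_2$ is positive for student 2. This set consists of $X$ and an initial segment of $Y$. It is therefore also an upper set of
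\[
\succ_2'=(X,Y,z,c).
\]

Consider the profile $(\succ_1,\succ_2',\succ_3)$, at which $D_2(U)>0$. Student 3 ranks $c$ first and student 1 ranks $z$ first. So tightness gives $D_1(c)=D_2(c)=D_2(z)=0$, and balance gives $D_3(c)=0$. We have $D_1(z)\geq0$ because $z$ is the first choice of student 1. We have $D_3(z)\geq0$ because $W\setminus\{z\}$ is smaller than $W$ and so is not positive. By balance, $D_1(z)=D_3(z)=0$.

Finally, $U\cup\{z\}$ is an upper set of $\succ_1$, and $U\cup\{c,z\}$ is an upper set of $\succ_3$. So $D_1(U)\geq0$ and $D_3(U)\geq0$. Together with $D_2(U)>0$, this contradicts balance.

\medskip
\noindent\emph{Step 4: A contradiction.}

By Step 2, there is an active profile at which two students, say 1 and 2, rank a school $c$ last. Keep $\succ_3$ fixed. By Step 3, $D_3=0$ whenever 1 and 2 rank $c$ last. Neither of them receives $c$, so neither gives it. Deleting $c$ gives a nonzero gain system for students 1 and 2. By Lemma \ref{lma_two}, there are a school $z\neq c$ and a ranking $\succ_2$ with $z$ first and $c$ last such that $H\setminus\{c,z\}$ is positive for student 1.

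Let student 1 rank $c$ second to last and $z$ last. By tightness, $H\setminus\{z\}$ is not positive for her, so she gives $c$. Student 2 cannot receive $c$, so student 3 does. Thus student 3 has a minimal positive set $W$ at $(\succ_1,\succ_2)$. By (O2), neither 1 nor 2 can give $z$, whatever student 3 reports. By (O3), it follows that $z\notin W$. So student 3 can rank $W$ on top and $z$ last, and the resulting profile is active.

Now keep $\succ_2$ fixed, and consider the profiles at which 1 and 3 rank $z$ last. By Step 3, $D_2=0$ at all of them. As before, deleting $z$ gives a nonzero gain system for students 1 and 3. By Lemma \ref{lma_two}, there is a school $y\neq z$ such that $H\setminus\{y,z\}$ is positive for student 1 at some ranking of student 3 with $y$ first. Since student 2 ranks $z$ first, this set is covered, which contradicts tightness.
\end{proof}

\bigskip

\begin{proof}[Proof of Theorem \ref{thm_three}]
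With the rankings outside $K$ fixed, the gains (\ref{eq_gain}) of the students in $K$ form a gain system on $H=S$. Indeed, they are nonnegative, and $D_i(s)$ is the change in $i$'s probability of $s$. These changes sum to zero over $K$ because the other students' lotteries do not change.

We show that the system is tight. Let $U$ be a covered upper set of student $i$. Every Pareto efficient assignment is the outcome of a serial dictatorship \citep{AS98}. Suppose $i$ gets a school outside $U$ under some order. At her turn, all free schools lie outside $U$. Each is ranked first by another student, who has not yet chosen, since she would have taken it. Counting $i$, there are then more remaining students than free schools, which is impossible in a balanced market. So $\psi$ gives $U$ probability one, and the gain on $U$ is zero.

A gain system for one student is zero by balance. A tight system for two students is zero by Lemma \ref{lma_two}, and a tight system for three is zero by Lemma \ref{lma_three}. Hence $\varphi$ and $\psi$ give the students in $K$ the same lotteries.
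\end{proof}

\bigskip

\end{document}
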